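# Twisted differential operators in characteristic $p$ via an eigenline

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mundinger proved that twisted Grothendieck differential operators on a smooth variety $X$ over a perfect field of characteristic $p$ are classified by $H^2(X,\mathbb Z_p(1))$. We give a short elementary proof. The main step is linear algebra: right multiplication by one explicit element has a simple eigenvalue, and the corresponding eigenline is a left ideal.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$, let $X$ be a smooth $k$-scheme, and write $\mathcal O=\mathcal O_X$. A sheaf of $k$-algebras $D\supset\mathcal O$ has an *order filtration*
$$D_{\le -1}=0,\qquad D_{\le i}=\{Q:[Q,f]\in D_{\le i-1}\text{ for all }f\in\mathcal O\}.$$
Following [Mu, Definition 2.2], we call $D$ an algebra of *twisted Grothendieck differential operators*, or a *tdo*, if this filtration is exhaustive, $D_{\le0}=\mathcal O$, and the symbol maps
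$$D_{\le i}/D_{\le i-1}\longrightarrow(\operatorname{Sym}^i\Omega^1_{X/k})^\vee,\qquad Q\longmapsto\bigl(df_1\cdots df_i\mapsto[\dots[Q,f_1],\dots,f_i]\bigr)$$
are isomorphisms. Isomorphisms of tdo's are required to be the identity on $\mathcal O$. By definition,
$$R\Gamma(X,\mathbb Z_p(1))=R\Gamma_{\text{ét}}(X,\mathbb G_m)^\wedge_p[-1],$$
where the completion is derived.

**Theorem** (Mundinger [Mu, Theorem 1.1]). *Isomorphism classes of tdo's on $X$ are in canonical bijection with $H^2(X,\mathbb Z_p(1))$.*

### Previous proofs

The analogue in characteristic zero is due to Beilinson and Bernstein [BB]. In characteristic $p$ I know of two proofs, both in [Mu].

The first [Mu, §§2–3] follows Gaitsgory and Rozenblyum [GR] in identifying tdo's with $\mathbb G_m$-gerbes on the infinitesimal prestack that are trivialized on $X$. It computes the cohomology of this prestack from the Čech nerves of the powers of Frobenius. This uses descent for $\infty$-prestacks and Grothendieck's comparison of étale and flat cohomology.

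The second [Mu, §4.1] is more concrete. It shows that the centralizer $D_r\subset D$ of the $p^r$-th powers is an Azumaya algebra, invokes the étale-local splitting theorem for such algebras, and proves that the splitting modules are line bundles. Comparing these on overlaps gives a torsor under $\mathcal O^\times/(\mathcal O^\times)^{p^r}$. The proof then passes to $H^2(X,\mathbb Z_p(1))$ through the flat cohomology of $\mu_{p^r}$ and a Mittag-Leffler statement quoted from Illusie [I].

### What is new

The new step is Lemma 2. It constructs a left ideal of rank one in $D_r$ directly, as an eigenline. This one ideal shows both that $D_r$ is locally trivial and that any two trivializations are locally conjugate by a unit. It therefore replaces all the Azumaya steps above, and its proof needs only the Cayley–Hamilton theorem and the identity $(T-\lambda)^{p^r}=T^{p^r}-\lambda^{p^r}$.

The rest of the proof is formal. We keep the transition maps between the torsors as part of the data, so they compute the derived completion directly and no Mittag-Leffler theorem for the cohomology of $X$ is needed. The proof uses no prestacks, gerbes, flat cohomology, or theory of Azumaya algebras, and no result of [Mu].

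Several ideas are borrowed. The subalgebras $D_r$, their description by torsors, and the use of the monomial $(t_1\cdots t_n)^{p^r-1}$ appear in [Mu, §4.1]. Viewing a twisted algebra as a second product on a fixed bimodule goes back to Sweedler [S]. In the untwisted case with $r=1$, our element $e$ can be taken to be the projector in Katz's proof of Cartier descent [K, Theorem 5.1]. Lifting a projector by Hensel's lemma is also the classical idea behind the splitting of Azumaya algebras. Working with inverse systems of sheaves follows Jannsen [J].

## 2. Conventions

Throughout, $q=p^r$ with $r\ge1$, and $A^q$ denotes the subring of $q$-th powers in $A$. We use the following textbook facts, in which $\operatorname{Spec}A$ is étale over $X$.

* **(F1)** Grothendieck's sheaf of differential operators $E=\mathrm{Diff}_X$ is a tdo [EGA, 16.11.2].
* **(F2)** If $A\to A'$ is étale, then $A'=A'^q\otimes_{A^q}A$, because the relative Frobenius of an étale map is an isomorphism. Likewise, if $t_1,\dots,t_n$ are étale coordinates on $A$, then the monomials $t^\alpha$ with $0\le\alpha_i<q$ form a basis of $A$ over $A^q$.
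* **(F3)** Vector bundles on the Zariski site and on the small étale site are the same, by descent [Mi, I.2].
* **(F4)** Choose one geometric point $\bar x$ above each point of $X$. Every abelian étale sheaf $G$ embeds in its Godement sheaf $\prod_{\bar x}\bar x_*G_{\bar x}$, which has no higher cohomology [Mi, III.1].

For a tdo $D$, let $D_r$ be the centralizer of $\mathcal O^q$. Since $\operatorname{ad}(f^q)=\operatorname{ad}(f)^q$, we have
$$D_{\le q-1}\subset D_r,\qquad\text{and hence}\qquad D=\bigcup_rD_r. \tag{1}$$
For $D=E$ we get $E_r=\mathcal End_{\mathcal O^q}(\mathcal O)$. Indeed, the kernel of $A\otimes_{A^q}A\to A$ is nilpotent, so every $A^q$-linear operator is a differential operator. By (F2), $E_r$ is locally a matrix algebra over $\mathcal O^q$, so its center is $\mathcal O^q$.

**Passing to the étale site.** Reading the definition of a tdo on the small étale site gives the same objects. This is routine (compare [BB, §1.5]), and we recall why.

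On either site each $D_{\le i}$ is a vector bundle under left multiplication. So (F3) transports the filtered left module $D$ from one site to the other. For $A\to A'$ étale, (F2) gives
$$A'\otimes_AD(A)=\bigcup_r A'^q\otimes_{A^q}D_r(A).$$
The terms on the right are algebras containing $A'$, by extension of central scalars, and their products are compatible as $r$ varies. By (1), this is the only possible product for a tdo on the étale site. Symbols commute with this base change, since $[Q,b^qa]=b^q[Q,a]$ and $d(b^qa)=b^q\,da$ for $Q\in D_r(A)$, $a\in A$, $b\in A'$. Thus, in either direction, the transported filtration has bijective symbol maps, which forces it to be the order filtration.

From now on, all sheaves and torsors are on the small étale site of $X$.

## 3. The eigenline

Fix a tdo $D$. Call a map of $\mathcal O$-bimodules *unital* if it sends $1$ to $1$. Such a map is the identity on $\mathcal O$ and commutes with every $[-,f]$. It therefore preserves the order filtration and symbols.

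**Lemma 1.**

(a) *Over any affine $U$ étale over $X$, there is a unital bimodule isomorphism $D\cong E$. It carries $D_r$ onto $E_r$.*

(b) *Every unital bimodule map $D_r\to E_r$ is an isomorphism.*

*Proof.* (a) The graded pieces of $D$ are vector bundles, so over $U$ there is a left $\mathcal O$-linear retraction $\ell:D\to\mathcal O$. The formula
$$Q\longmapsto\bigl(f\mapsto\ell(Qf)\bigr)$$
defines a unital bimodule map $D\to\mathcal End_k(\mathcal O)$. It sends $D_{\le i}$ into $E_{\le i}$ and preserves symbols, so it is an isomorphism onto $E$. The centralizer of $\mathcal O^q$ depends only on the bimodule structure.

(b) By (a), it suffices to treat a unital bimodule endomorphism $\rho$ of $E_r$. Since $\rho$ preserves symbols, $1-\rho$ lowers order. The locally finite series $\sum_{j\ge0}(1-\rho)^j$ is then inverse to $\rho$. $\square$

**Lemma 2.** *Let $U=\operatorname{Spec}A$ be étale over $X$, let $x\in U$ be a closed point with ideal $\mathfrak m$, and put $R=D_r(U)$. After replacing $(U,x)$ by an affine étale neighborhood, $R$ has a left ideal that is free of rank one over $A$, with a generator $\varepsilon\in1+\mathfrak mR$.*

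*Proof.* The field $A/\mathfrak m$ is finite over $k$, so it is perfect and separable over $k$. After shrinking $U$, we may therefore assume that $\mathfrak m$ is generated by étale coordinates $t_1,\dots,t_n$. Put
$$s=(t_1\cdots t_n)^{q-1}.$$

*Step 1: a computation in the bimodule.* We claim that $R$ is a finite free left $A$-module, that $1\notin\mathfrak mR$, and that
$$Rs\subset A+\mathfrak mR,\qquad \partial s\in1+\mathfrak mR\ \text{ for some }\partial\in R. \tag{2}$$
These assertions involve only the bimodule $R$ and its element $1$. By Lemma 1(a), we may check them for $R=\operatorname{End}_{A^q}(A)$. By (F2), this module is finite free, and $\mathfrak mR$ consists of the operators with values in $\mathfrak m$. In particular $1\notin\mathfrak mR$.

For $Q\in R$, consider the operator
$$f\longmapsto Q(sf)-Q(s)f.$$
It kills $A^q$. It maps $\mathfrak m$ into $\mathfrak m$, because $s\mathfrak m\subset(t_1^q,\dots,t_n^q)$ and $Q$ commutes with each $t_i^q$. Since $A/\mathfrak m$ is perfect, $A=A^q+\mathfrak m$. Thus all values of the operator lie in $\mathfrak m$, which means that
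$$Qs\equiv Q(s)\pmod{\mathfrak mR}.$$
Finally, $s$ belongs to a basis of $A$ over $A^q$, so some $\partial\in R$ has $\partial(s)=1$. This proves (2).

*Step 2: a simple eigenvalue.* Return to $R=D_r(U)$ with its own product. Put $e=\partial s$, and consider the left $A$-linear map
$$T:R\to R,\qquad T(Q)=Qe=(Q\partial)s.$$
By (2), $T$ induces a projection of $R/\mathfrak mR$ onto the line spanned by $1$. Its characteristic polynomial $\chi\in A[z]$ therefore has $1$ as a simple root modulo $\mathfrak m$.

Replace $A$ by the étale $A$-algebra $\bigl(A[\lambda]/(\chi(\lambda))\bigr)[1/\chi'(\lambda)]$, and replace $x$ by the point $\lambda=1$ above it. Now $\chi(z)=(z-\lambda)g(z)$ with $g(\lambda)$ a unit. By the Cayley–Hamilton theorem,
$$R=L\oplus\ker g(T),\qquad L=\ker(T-\lambda),$$
and $T-\lambda$ is invertible on the second summand. Hence $L$ is projective and $L/\mathfrak mL$ is the line spanned by $1$. After shrinking $U$, the module $L$ is free on an element $\varepsilon\in1+\mathfrak mR$.

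*Step 3: the eigenline is a left ideal.* The decomposition above gives $L=\ker\bigl((T-\lambda)^q\bigr)$. We are in characteristic $p$, and $\lambda^q$ is central in $R$. Therefore
$$L=\ker(T^q-\lambda^q)=\{Q\in R:\ Q\,(e^q-\lambda^q)=0\},$$
which is a left ideal. $\square$

Let $P_r(D)$ be the sheaf of algebra homomorphisms $\rho:D_r\to E_r$ that are the identity on $\mathcal O$. By Lemma 1(b), they are all isomorphisms. Over $U=\operatorname{Spec}A$, such a $\rho$ is the same as a left $D_r(U)$-module structure on $A$ extending its usual $A$-module structure. Units of $\mathcal O$ act on $P_r(D)$ by
$$(u\cdot\rho)(Q)=u^{-1}\rho(Q)u.$$

**Corollary 3.** *The sheaf $P_r(D)$ is a torsor under $G_r:=\mathcal O^\times/(\mathcal O^\times)^q$.*

*Proof.* A unit fixes $\rho$ if and only if it is central in $\rho(D_r)=E_r$, that is, if and only if it is a $q$-th power. So $G_r$ acts freely.

Étale neighborhoods of the closed points of an affine $U$ cover $U$. We may therefore check local nonemptiness and local transitivity in the situation of Lemma 2. The $R$-module $A\varepsilon\cong A$ gives a section of $P_r(D)$. For any section $\rho$, the map
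$$A\varepsilon\longrightarrow(A,\rho),\qquad Q\longmapsto\rho(Q)(1)$$
is $R$-linear and sends $\varepsilon$ into $1+\mathfrak m$. It is therefore an isomorphism near $x$. Thus any two sections define locally isomorphic $R$-modules. An isomorphism between them is $A$-linear, so it is multiplication by a unit. $\square$

## 4. Proof of the theorem

A *tower* is a sequence of $G_r$-torsors $P_r$, for $r\ge1$, together with maps $P_{r+1}\to P_r$ that are equivariant for the projections $G_{r+1}\to G_r$. The theorem follows by combining the next two lemmas.

**Lemma 4.** *The groupoid of tdo's is equivalent to the groupoid of towers.*

*Proof.* A section of $P_{r+1}(D)$ carries the centralizer $D_r$ of $\mathcal O^q$ to $E_r$. So restriction makes $P(D)=(P_r(D))_r$ a tower.

Conversely, let $P$ be a tower. Twist $E_r$ by $P_r$, using the action $Q\mapsto u^{-1}Qu$ of $G_r$:
$$E_r^P=(P_r\times E_r)/G_r.$$
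The group $G_{r+1}$ acts on $E_r\subset E_{r+1}$ through $G_r$. Hence the transition map gives an inclusion
$$E_r^P=(P_{r+1}\times E_r)/G_{r+1}\subset E_{r+1}^P.$$
Put $E^P=\bigcup_rE_r^P$. A local section of $P_m$ identifies the chain of algebras
$$\mathcal O\subset E_1^P\subset\dots\subset E_m^P\qquad\text{with}\qquad\mathcal O\subset E_1\subset\dots\subset E_m. \tag{3}$$
It follows that the order filtration of $E^P$ is exhaustive, and that the centralizer of $\mathcal O^q$ in $E^P$ is $E_r^P$. As in (1), the elements of order less than $p^m$ lie in $E_m^P$. So (3) and (F1) verify the tdo axioms in those orders. Since $m$ is arbitrary, $E^P$ is a tdo.

The identifications (3) define compatible equivariant maps $P_r\to P_r(E^P)$. These are maps of torsors, hence isomorphisms. In the other direction, $(\rho,Q)\mapsto\rho^{-1}(Q)$ defines compatible isomorphisms $E_r^{P(D)}\to D_r$. The two constructions are therefore mutually inverse. $\square$

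The last lemma is the usual classification of torsors by $H^1$, applied to inverse systems of sheaves. We include a direct proof.

**Lemma 5.** *Isomorphism classes of towers are in canonical bijection with $H^2(X,\mathbb Z_p(1))$.*

*Proof.* Every scheme étale over $X$ is reduced, so the $q$-th power map on $\mathcal O^\times$ is injective and its cone is $G_r$. The definition of derived completion thus reads
$$R\Gamma(X,\mathbb Z_p(1))[1]=R\varprojlim_rR\Gamma(X,G_r). \tag{4}$$
Let $I_r=\prod_{\bar x}\bar x_*G_{r,\bar x}$ be the Godement sheaf of $G_r$. The sheaves $I_r$ have no higher cohomology, and the transition maps between the groups $\Gamma(X,I_r)=\prod_{\bar x}G_{r,\bar x}$ are surjective. So $R\varprojlim R\Gamma(X,I_r)$ is the single group $\Lambda=\varprojlim\Gamma(X,I_r)$ in degree zero. By (4), we obtain an exact sequence
$$\Lambda\longrightarrow\varprojlim_r\Gamma(X,I_r/G_r)\longrightarrow H^2(X,\mathbb Z_p(1))\longrightarrow0. \tag{5}$$
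An element $c=(c_r)$ of the middle group defines a tower $P^c$, where $P^c_r$ is the inverse image of $c_r$ in $I_r$.

Now let $P$ be any tower. By adjunction, a compatible family of equivariant maps $P_r\to I_r$ amounts to compatible trivializations of the stalks $P_{r,\bar x}$. It is therefore the same as an element of
$$\prod_{\bar x}\varprojlim_rP_{r,\bar x}.$$
This set is nonempty, because the maps $P_{r+1,\bar x}\to P_{r,\bar x}$ are surjective. The group $\Lambda$ acts simply transitively on it.

Each such family of maps identifies $P$ with $P^c$ for a unique $c$. Translating the family by an element of $\Lambda$ translates $c$ by the image of that element. Hence $P\mapsto c$ is a bijection from isomorphism classes of towers onto the cokernel of the first map in (5). $\square$

This completes the proof of the theorem.

**Remark.** The proof also identifies automorphisms and the classes of line bundles. The automorphism group of a tower, and hence of a tdo, is $\varprojlim\Gamma(X,G_r)$. By (4), this is $H^1(X,\mathbb Z_p(1))$.

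If $D=\mathrm{Diff}_{\mathcal L}$ for a line bundle $\mathcal L$, then a local generator $l$ of $\mathcal L$ gives a section $\rho_l$ of $P_r(D)$ by $\rho_l(Q)(f)=Q(fl)/l$, and $\rho_{ul}=u\cdot\rho_l$. So $P(D)$ is induced from the $\mathcal O^\times$-torsor of generators of $\mathcal L$. The class of $\mathrm{Diff}_{\mathcal L}$ is therefore the image of $[\mathcal L]$ under the completion map $H^1(X,\mathbb G_m)\to H^2(X,\mathbb Z_p(1))$.
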